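\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\explode}{\divideontimes}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cK}{{\mathcal{K}}}

\title{Additive degree criteria and power means\\ for independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{independent transversal} (IT) of a graph whose vertices are partitioned into blocks is an independent set that meets each block exactly once. Haxell and Wdowinski determined which bounds on the maximum degree and on the average degree in each block force an IT when all blocks have size at least $t$. We characterize all additive criteria: for an arbitrary function $f$, the condition that $\sum_{u\in U}f(d(u)/t)\ge t$ for each block $U$ forces an IT, for all $t$, if and only if $xf(y)+yf(x)\le1$ whenever $x,y,f(x),f(y)$ are positive. We then extend the Haxell--Wdowinski characterization from the average to the $p$th power mean, for every real $p\geq1$. In particular, Haxell's condition $\Delta(G)\le t/2$ may be relaxed to a bound of $t/2$ on the $p$th power mean of the degrees in each block precisely when $p\ge 3.403\ldots$. The existence proofs rest on a degree majorization theorem for graphs whose independence complex has low connectedness. We also show that the natural extension of our characterization to arbitrary conditions on degree sequences is false.
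\end{abstract}

\section{Introduction}

Let $G$ be a finite graph and let $\cP$ be a partition of $V(G)$ into \emph{blocks}. An \emph{independent transversal} (IT) is an independent set of $G$ with exactly one vertex in every block. For a positive integer $t$, the partition is \emph{$t$-thick} if no block has fewer than $t$ vertices. This paper asks what must be known about the degrees in each block in order to conclude that an IT exists. The basic result is due to Haxell~\cite{Ha1,Ha2}.

\begin{thm}\label{haxell}
If $\cP$ is $t$-thick and $\Delta(G)\le t/2$, then $G$ has an IT.
\end{thm}

For each $d$, Szab\'o and Tardos~\cite{SzTa} found a graph of maximum degree $d$ with a $(2d-1)$-thick partition and no IT, so the bound is sharp. Wanless and Wood~\cite{WaWo} (see also~\cite{KaKe}) proved that it is also enough for every block to have average degree at most $t/4$, and Groenland, Kaiser, Treffers and Wales~\cite{GKTW} showed that the constant $1/4$ cannot be raised. Haxell and Wdowinski~\cite{HaWd} then determined how the two hypotheses combine. Call $(\alpha,\beta)$ a \emph{good pair} if, for all $t$, an IT exists whenever $\cP$ is $t$-thick, $\Delta(G)\le\alpha t$, and each block has average degree at most $\beta t$.

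\begin{thm}[\cite{HaWd}]\label{HW}
Let $0<\beta\le\alpha$. Then $(\alpha,\beta)$ is good exactly when $\alpha\le1/2$, or $\beta\le1/4$, or $\beta\le2\alpha(1-\alpha)$.
\end{thm}

The closest later result that we know of is due to Cambie, Haxell, Kang and Wdowinski~\cite{CHKW}. It concerns bipartite graphs in which one side has degrees at most $a$ and is split into blocks of size $k$, while the other has degrees at most $b$ and is split into blocks of size $l$. They proved that an IT is guaranteed if and only if $b/k+a/l\le1$. Aharoni, Berger and Jo\'o~\cite{ABJ} studied local conditions, which compare the size of a block with the degrees of its own vertices, and observed that no constant ratio between these forces an IT. Other recent work treats hypergraphs~\cite{SoWa} and the number of ITs~\cite{CvB}.

\paragraph{Additive criteria.}
Suppose that each vertex receives a score depending on its degree, and that every block is required to have a large total score. Our first aim is to decide which scoring rules force an IT.

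\begin{defi}
A function $f:\mathbb Q_{\ge0}\to\mathbb R$ is \emph{good} if, for every positive integer $t$, every partitioned graph satisfying
\[
\sum_{u\in U}f\big(d(u)/t\big)\ge t\qquad\text{for each block }U
\]
has an IT.
\end{defi}

We assume nothing about the sign, monotonicity or continuity of $f$.

\begin{thm}\label{goodfn}
A function $f$ is good if and only if
\begin{equation}\label{cond}
xf(y)+yf(x)\le1\qquad\text{for all }x,y>0\text{ with }f(x)>0\text{ and }f(y)>0.
\end{equation}
\end{thm}

The three sufficient conditions of Theorem~\ref{HW} are the special cases
\[
f(x)=\mathbf 1_{x\le1/2},\qquad f(x)=2-4x,\qquad f(x)=\frac{2\alpha-x}{2\alpha^2}\,\mathbf 1_{x\le\alpha}.
\]
A good function of a different shape is $\sqrt{\max\{0,1-x^2\}}$, for which \eqref{cond} is the Cauchy--Schwarz inequality.

As in~\cite{HaWd}, we work with the parameter $\eta(G)$, the connectedness of the independence complex of $G$ plus $2$. The sufficiency of \eqref{cond} comes from the following structural statement. It is an analogue for $\eta$ of Erd\H os's degree majorization theorem~\cite{Er} for graphs with no large clique. Both sides of a complete bipartite graph are understood to be nonempty.

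\begin{thm}\label{key}
If $\eta(G)\le k<\infty$, then there is a graph $J$ on the vertex set $V(G)$ that is a disjoint union of at most $k$ complete bipartite graphs and satisfies $d_J(v)\le d_G(v)$ for every vertex $v$.
\end{thm}

\paragraph{Power means.}
For real $p\ge1$ let
\[
b_p(G,\cP)=\max_{U\in\cP}\Big(\frac1{|U|}\sum_{u\in U}d(u)^p\Big)^{1/p}.
\]
This is the maximum block average degree when $p=1$, and it tends to $\Delta(G)$ as $p\to\infty$. Call $(\alpha,\beta)$ \emph{$p$-good} if, for all $t$, an IT exists whenever $\cP$ is $t$-thick, $\Delta(G)\le\alpha t$ and $b_p(G,\cP)\le\beta t$.

Let $\Phi_p$ be the function on $[0,2]$ that vanishes on $[0,1]$ and, on $[1,2]$, is the largest convex function satisfying
\[
\Phi_p(\tau)\le\min\big\{(\tau-1)+(\tau-1)^p,\ 2(\tau/2)^{p+1}\big\}.
\]
Put
\[
\sigma_p=\frac{p}{(p+1)^{1+1/p}},\qquad \gamma_p(\alpha)=\alpha^{p+1}\Phi_p(1/\alpha)\quad(\alpha\ge1/2).
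\]
Our second main theorem has Theorem~\ref{HW} as its case $p=1$.

\begin{thm}\label{pgood}
Let $p\ge1$ and $0<\beta\le\alpha$. Then $(\alpha,\beta)$ is $p$-good exactly when at least one of the following is true:
\begin{enumerate}
\item[(i)] $\alpha\le1/2$,
\item[(ii)] $\beta\le\min\{\sigma_p,1/2\}$,
\item[(iii)] $\alpha>1/2$ and $\beta^p\le\gamma_p(\alpha)$.
\end{enumerate}
For $p\le3$ and $1/2\le\alpha\le1$ we have $\gamma_p(\alpha)=\alpha(1-\alpha)^p+(1-\alpha)\alpha^p$.
\end{thm}

For example, when $p=2$ and $\alpha>1/2$ the exact condition is $\beta^2\le\max\{4/27,\alpha(1-\alpha)\}$. The function
\[
g(p)=(2\sigma_p)^p=(2p)^p/(p+1)^{p+1}
\]
has logarithmic derivative $\ln(2p/(p+1))$, so it is increasing and convex on $[1,\infty)$. It equals $1$ at $p_0=3.403\ldots$. Theorem~\ref{pgood} therefore gives the following strengthening of Theorem~\ref{haxell}, in which the maximum degree is unrestricted.

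\begin{cor}
Let $p\ge p_0$. If $\cP$ is $t$-thick and $b_p(G,\cP)\le t/2$, then $G$ has an IT. This statement is false for every $1\le p<p_0$.
\end{cor}

\paragraph{Arbitrary degree conditions.}
A \emph{type} is a finite multiset of positive integers. A block \emph{has type $D$} if its vertices can be labelled bijectively by the entries of $D$ so that no vertex has degree larger than its label. A set $\cD$ of types is \emph{forcing} if an IT exists whenever every block has a type in $\cD$. Call $w:\mathbb Z_{\ge0}\to\mathbb R$ \emph{admissible} if
\[
aw(b)+bw(a)\le1\qquad\text{for all }a,b\ge1\text{ with }w(a)>0\text{ and }w(b)>0.
\]
We will see that $\cD$ is forcing if some admissible $w$ has $w(D):=\sum_{a\in D}w(a)\ge1$ for all $D\in\cD$. The ideal extension of Theorem~\ref{goodfn} would be the converse. Failing that, Theorem~\ref{key} suggests that it might be enough to test $\cD$ on disjoint unions of complete bipartite graphs. Both statements are false.

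\begin{thm}\label{limits}
There are finite sets of types $\cD_1$ and $\cD_2$ with the following properties.
\begin{itemize}
\item[(a)] $\cD_1$ is forcing, but no admissible $w$ has $w(D)\ge1$ for all $D\in\cD_1$.
\item[(b)] $\cD_2$ is not forcing, but every disjoint union of complete bipartite graphs whose blocks have types in $\cD_2$ has an IT.
\end{itemize}
\end{thm}

Section~\ref{sec-conn} lists the topological facts that we need. Section~\ref{sec-key} proves Theorem~\ref{key} and the sufficiency part of Theorem~\ref{goodfn}, and Section~\ref{sec-means} proves the sufficiency part of Theorem~\ref{pgood}. The matching constructions are in Section~\ref{sec-construct}, and Theorem~\ref{limits} is proved in Section~\ref{sec-limits}. Section~\ref{sec-conclusion} contains some final remarks. A numerical lemma, needed only when $3<p<p_0$, is proved in the Appendix.

\section{Topological connectedness}\label{sec-conn}

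The independence complex of $G$ is the simplicial complex whose faces are the independent sets of $G$. We write $\eta(G)$ for the largest $k$ such that this complex is $(k-2)$-connected, allowing $k=\infty$. The following facts are standard (see~\cite{AhBe,HaWd}).
\begin{itemize}
\item We have $\eta(G)\ge0$, with equality exactly when $G$ has no vertices.
\item A graph with an isolated vertex has $\eta=\infty$.
\item For disjoint graphs, $\eta(G\cup H)\ge\eta(G)+\eta(H)$.
\item A disjoint union of $k$ complete bipartite graphs has $\eta=k$, since its independence complex is homotopy equivalent to $S^{k-1}$.
\end{itemize}

For $S\subseteq\cP$, let $G_S$ be the subgraph induced by the blocks in $S$. The link with ITs is the topological Hall theorem, which originates in the work of Aharoni and Haxell~\cite{AhHa} and Meshulam~\cite{Me1,Me2} (see also~\cite{AhBe}).

\begin{thm}\label{hall}
If $G$ has no IT, then $\eta(G_S)<|S|$ for some $S\subseteq\cP$.
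\end{thm}

For an edge $xy$, let $G-xy$ be the result of deleting that edge, and let $G\explode xy$ be the result of deleting all vertices of $N(x)\cup N(y)$. We use the following inequality of Meshulam~\cite{Me2}, in the form given in~\cite{HaWd}.

\begin{thm}\label{meshulam}
Every edge $xy$ of $G$ satisfies $\eta(G)\ge\min\{\eta(G-xy),\ \eta(G\explode xy)+1\}$.
\end{thm}

\section{Degrees in graphs with low connectedness}\label{sec-key}

Haxell and Wdowinski~\cite{HaWd} apply Theorem~\ref{meshulam} repeatedly to bound the number of edges of a graph with small $\eta$, and one of their arguments uses an edge at a vertex of minimum degree. By minimizing the degree of the other end as well, we gain control of every individual degree.

\begin{proof}[Proof of Theorem~\ref{key}]
We use induction on $|V(G)|+|E(G)|$, the case $V(G)=\emptyset$ being trivial. Since $\eta(G)$ is finite, no vertex is isolated. Let $x$ have minimum degree in $G$, and let $y$ have minimum degree among the neighbours of $x$.

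If $\eta(G-xy)\le k$, then the graph $J$ given by induction for $G-xy$ also serves for $G$. Otherwise $\eta(G\explode xy)\le k-1$ by Theorem~\ref{meshulam}, and induction gives a suitable graph $J'$ for $G\explode xy$ with at most $k-1$ components. The vertices outside $J'$ are partitioned by $Y=N(x)$ and $X=N(y)\setminus N(x)$, where $x\in X$ and $y\in Y$. By the choice of $x$ and $y$,
\[
d_G(v)\ge d_G(x)=|Y|\quad(v\in X),\qquad d_G(v)\ge d_G(y)\ge|X|\quad(v\in Y).
\]
So we obtain $J$ by adding to $J'$ the complete bipartite graph with sides $X$ and $Y$.
\end{proof}

\begin{lem}\label{weights}
Let $w$ be admissible, and let each vertex $v$ of $G$ have an integer label $\ell(v)\ge d(v)$.
\begin{itemize}
\item[(a)] If $w(\ell(v))>0$ for all $v$, then $\eta(G)\ge\sum_vw(\ell(v))$.
\item[(b)] If $\sum_{u\in U}w(\ell(u))\ge1$ for every block $U$, then $G$ has an IT.
\end{itemize}
\end{lem}

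\begin{proof}
Call $w(\ell(v))$ the weight of $v$. For (a) we may assume that $k=\eta(G)$ is finite, and take $J$ from Theorem~\ref{key}. Consider a component of $J$ with sides $X$ and $Y$, and let $x\in X$ and $y\in Y$ have the largest weights in their sides. Since $1\le|X|\le\ell(y)$ and $1\le|Y|\le\ell(x)$, the component has total weight at most
\[
\ell(y)w(\ell(x))+\ell(x)w(\ell(y))\le1 .
\]
Summing over the components proves (a).

For (b), delete all vertices of non-positive weight. In the remaining graph $G'$, every block still has weight at least $1$. By (a), $\eta(G'_S)\ge|S|$ for all $S$, and Theorem~\ref{hall} gives an IT.
\end{proof}

If $f$ satisfies \eqref{cond}, then $w(a)=f(a/t)/t$ is admissible for every $t$. Lemma~\ref{weights}(b) with $\ell(v)=d(v)$ shows that $f$ is good. This is one implication of Theorem~\ref{goodfn}.

\section{Power means and sufficiency in Theorem~\ref{pgood}}\label{sec-means}

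Fix $p\ge1$ and write
\[
h(a,b)=ab^p+ba^p.
\]
For integers $a,b$ this is the sum of the $p$th powers of the degrees of $K_{a,b}$.

\begin{lem}\label{shape}
Let $0\le\tau\le2\alpha$. Subject to $0\le a\le b\le\alpha$ and $a+b=\tau$, the minimum of $h(a,b)$ is attained at $a=\max\{0,\tau-\alpha\}$ or at $a=b$. If $p\le3$, it is attained at the first of these points.
\end{lem}

\begin{proof}
Put $r=a/b$, which increases with $a$. For $0<r\le1$ the derivative of $h(a,\tau-a)$ is $b^p\kappa(r)$, where
\[
\kappa(r)=1-pr+pr^{p-1}-r^p,\qquad \kappa(1)=0,\qquad \kappa''(r)=p(p-1)r^{p-3}(p-2-r).
\]
If $p\le2$, then $r^{p-1}\ge r$, so $\kappa\ge0$. If $2<p\le3$, then the largest value of $\kappa'$ is $\kappa'(p-2)=p\big((p-2)^{p-2}-1\big)\le0$, so again $\kappa\ge0$. If $p>3$, then $\kappa$ is convex, so the set on which $\kappa\le0$ is an interval ending at $1$. In this case $h(a,\tau-a)$ first increases and then decreases on $[0,\tau/2]$, so its minimum on any subinterval is at an endpoint.
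\end{proof}

Extending a non-negative convex function on $[1,2]$ that vanishes at $1$ by zero to $[0,1]$ preserves convexity. Hence, by Lemma~\ref{shape} and the homogeneity of $h$, the graph of $\tau\mapsto\alpha^{p+1}\Phi_p(\tau/\alpha)$ is the lower boundary of the convex hull of the compact set
\[
C_\alpha=\{(a+b,\,h(a,b)):0\le a\le b\le\alpha\}.
\]
In particular $\gamma_p$ is continuous, with $\gamma_p(1/2)=2^{-p}$ and $\gamma_p(\alpha)=0$ for $\alpha\ge1$. For $p\le3$ the lemma gives $\Phi_p(\tau)=(\tau-1)+(\tau-1)^p$ on $[1,2]$. Thus $\gamma_p(\alpha)=h(1-\alpha,\alpha)$ for $1/2\le\alpha\le1$, which is the last assertion of Theorem~\ref{pgood}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{pgood}]
Condition (i) is covered by Theorem~\ref{haxell}. In the other two cases we find a function $f$ satisfying \eqref{cond} such that the average of $f(d(u)/t)$ over each block is at least $1$. As $\cP$ is $t$-thick, this gives an IT.

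Suppose (ii) holds, and let $M=\max\{1,2\sigma_p\}$. We claim that $a+b-h(a,b)\le M$ for $0\le a\le b\le1$. By Lemma~\ref{shape} it suffices to check the cases $a=0$, $b=1$ and $a=b$. The respective values are $b\le1$, $1-a^p\le1$ and $2a-2a^{p+1}\le2\sigma_p$, proving the claim. Now set
\[
s=\frac p{M(p+1)},\qquad f(x)=\frac{s^p-x^p}{Ms^{p+1}}.
\]
The claim, applied to $x/s$ and $y/s$, gives \eqref{cond}. Moreover $s^p-Ms^{p+1}=(\sigma_p/M)^p\ge\beta^p$, so each block average of $f$ is at least $1$.

Suppose (iii) holds. Since $1$ is interior to $[0,2\alpha]$, the lower boundary described above has a supporting line at $\tau=1$. That is, there are $c$ and $m$ with
\begin{equation}\label{support}
c-m=\gamma_p(\alpha),\qquad c(a+b)-h(a,b)\le m\quad\text{for all }a,b\in[0,\alpha].
\end{equation}
Taking $a=b=0$ gives $m\ge0$, so $c\ge\gamma_p(\alpha)>0$. Taking $(a,b)=(0,\alpha)$ then gives $m\ge c\alpha>0$. Let $f(x)=(c-x^p)/m$ for $x\le\alpha$, and $f(x)=0$ otherwise. By \eqref{support}, $f$ satisfies \eqref{cond}, and each block average is at least $(c-\beta^p)/m\ge1$.
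\end{proof}

\section{Constructions with no independent transversal}\label{sec-construct}

We write $k[a]$ for the type with $k$ entries equal to $a$, and $+$ for the union of multisets with multiplicities added. We allow the empty type and empty blocks, so a set containing the empty type is not forcing.

Suppose $X+X'$ and $Y+Y'$ are types, possibly equal, such that each entry of $X$ is at least $|Y|$ and each entry of $Y$ is at least $|X|$. We say that $X'+Y'$ is obtained by \emph{cancelling $X$ against $Y$}. A type is \emph{derivable} from $\cD$ if it is in $\cD$ or can be obtained from members of $\cD$ by repeated cancellations. This is a form of the joining operation of~\cite{HaWd,HaWd2} that records only the degrees. Similar bookkeeping was used for unsatisfiable formulas by Hoory and Szeider~\cite{HoSz}.

\begin{lem}\label{cancel}
Let $\cD$ be a set of types.
\begin{itemize}
\item[(a)] If the empty type is derivable, then $\cD$ is not forcing.
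\item[(b)] If a type with at most $s$ entries is derivable, then deleting entries of value at least $s$ from a derivable type leaves a derivable type.
\end{itemize}
\end{lem}

\begin{proof}
For (a) it suffices to show that a forcing set containing $X+X'$ and $Y+Y'$ stays forcing when $X'+Y'$ is added. Take a graph whose blocks have types in the larger set. Split each block $U$ of type $X'+Y'$ into parts of types $X'$ and $Y'$. Add $|X|$ new vertices to the first part and $|Y|$ new vertices to the second, with all edges between the two new sets. The resulting blocks have types $X+X'$ and $Y+Y'$, so the new graph has an IT. This IT cannot use new vertices in both blocks arising from $U$, so it contains a vertex of $U$. It therefore contains an IT of the original graph.

For (b), cancel the whole of the small type against one large entry at a time.
\end{proof}

The next lemma extends the idea behind the sharpness construction of~\cite{CHKW} to blocks that contain vertices of two different degrees.

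\begin{lem}\label{two}
Let $a,b$ be positive integers and let $\lambda,\mu>0$. Suppose that types $k[a]$, $x_1[a]+y_1[b]$ and $x_2[a]+y_2[b]$ are derivable, where
\[
x_1\ge b,\qquad y_2\ge a,\qquad \lambda x_i+\mu y_i<\lambda b+\mu a\quad(i=1,2).
\]
Then a type with fewer than $b$ entries is derivable.
\end{lem}

\begin{proof}
Choose $x,y\geq0$ such that $x[a]+y[b]$ is derivable and $\lambda x+\mu y$ is minimum. If $x\ge b$, we can cancel $b[a]$ in this type against $a[b]$ in $x_2[a]+y_2[b]$. This changes $\lambda x+\mu y$ by $\lambda x_2+\mu y_2-\lambda b-\mu a<0$, a contradiction. So $x<b$, and symmetrically $y<a$. If $k\ge b$, then cancelling $b[a]$ in $k[a]$ against $y[b]$ in $x[a]+y[b]$ produces the smaller type $(k-b+x)[a]$. We repeat this until fewer than $b$ entries remain.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{goodfn}]
Suppose $x,y$ violate \eqref{cond}. Take $t$ such that $a=xt$ and $b=yt$ are integers, and put $k=\lceil t/f(x)\rceil$ and $l=\lceil t/f(y)\rceil$. For large $t$ we have $b/k+a/l>1$.

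We claim that $\{k[a],l[b]\}$ is not forcing (this also follows from~\cite{CHKW}). If $k\le b$ or $l\le a$, then the empty type is derivable by Lemma~\ref{cancel}(b). Otherwise Lemma~\ref{two} applies with $\lambda=1/k$, $\mu=1/l$, $(x_1,y_1)=(k,0)$ and $(x_2,y_2)=(0,l)$. Lemma~\ref{cancel}(b) then reduces $l[b]$ to the empty type, and the claim follows from Lemma~\ref{cancel}(a).

Take a graph with blocks of these types and no IT. While some vertex has degree smaller than its label, form two copies of the partitioned graph and join each such vertex to its twin. No IT is created, and eventually all degrees equal their labels. Each block now has total score $kf(x)\ge t$ or $lf(y)\ge t$, so $f$ is not good.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{pgood}]
Suppose that (i)--(iii) all fail. We find a counterexample for every sufficiently large $t$. If $\beta>1/2$, we use the graph of Szab\'o and Tardos with $d=\lfloor t/2\rfloor+1$. So assume $\sigma_p<\beta\le1/2$, and note that then $g(p)<1$. A counterexample for a smaller value of $\alpha$ also serves for $\alpha$. Since $\gamma_p$ is continuous and $\gamma_p(1/2)=2^{-p}$, we may therefore assume
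\begin{equation}\label{range}
\sigma_p^p\le\gamma_p(\alpha)<\beta^p\le2^{-p},\qquad 1/2<\alpha<1.
\end{equation}
Let $B=\lfloor\alpha t\rfloor$. Let $\cD$ consist of all types with exactly $t$ entries, each at most $B$, whose $p$th powers have average at most $(\beta t)^p$. By Lemma~\ref{cancel}(a) it is enough to derive the empty type.

\medskip\noindent\emph{Step 1: it suffices to derive a type with at most $B$ entries.}
Here we follow the star construction of~\cite{GKTW}. Suppose that a type with $s$ entries is derivable, where $1\le s\le B$. The type $(s-1)[1]+(t-s+1)[s]$ lies in $\cD$, because for large $t$
\[
(s-1)+(t+1-s)s^p\le t+\sigma_p^p(t+1)^{p+1}\le\beta^pt^{p+1}.
\]
By Lemma~\ref{cancel}(b), the type $(s-1)[1]$ is derivable. Iterating gives the empty type.

\medskip\noindent\emph{Step 2: the case $\gamma_p(\alpha)=h(1-\alpha,\alpha)$.}
This includes all $p\le3$, and the construction of~\cite{HaWd} applies. Put $A=t-B+1$. For large $t$ we have $A\le B$, and both $(B-1)[A]+A[B]$ and $t[A]$ lie in $\cD$. As long as $k\ge B$, cancelling $B[A]$ against $A[B]$ turns $k[A]$ into $(k-1)[A]$. So we are done by Step 1.

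\medskip\noindent\emph{Step 3: the parameters in the remaining case.}
Now $p>3$, and we will need complete bipartite graphs of two shapes. Take $c,m>0$ as in \eqref{support}. Call a pair $a\le b$ \emph{tight} if it gives equality in the inequality there. By Lemma~\ref{shape}, each tight pair may be replaced by a tight pair with the same sum and with $a=0$, $b=\alpha$ or $a=b$. A tight pair with $a=0$ has $b=\alpha$, since $cb=m\ge c\alpha$. So we need only consider the two segments $b=\alpha$ and $a=b$. Each contains at most one tight pair, because $h$ is strictly convex along it.

The point $(1,\gamma_p(\alpha))$ is a convex combination of points of $C_\alpha$, which must come from tight pairs. Neither $(1-\alpha,\alpha)$ nor $(1/2,1/2)$ is tight, by our case assumption and \eqref{range}. Hence there are tight pairs $(a,\alpha)$ and $(q,q)$ whose sums lie strictly on opposite sides of $1$. Neither is the common endpoint $(\alpha,\alpha)$ of the segments, and $q>0$ since $m>0$. Differentiating along the diagonal gives $c=(p+1)q^p$ and $m=2pq^{p+1}$.

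Put $u=a/q$ and $v=\alpha/q>1$. On $[0,v]^2$, the function $F(x,y)=(p+1)(x+y)-h(x,y)$ attains its maximum $2p$ at $(u,v)$. If $u=0$, then $v=2p/(p+1)$, and $\partial_xF(0,v)\le0$ gives $v^p\ge p+1$. This says $g(p)\ge1$, which is false. So $0<u<v$, and the equations $\partial_xF(u,v)=0$ and $F(u,v)=2p$ yield
\begin{equation}\label{uv}
v^p+pvu^{p-1}=p+1,\qquad v\big(p+1+(p-1)u^p\big)=2p.
\end{equation}
As $v>1$, the second equation gives $u<1$. The derivative of $F(su,sv)$ at $s=1$ is non-negative, so $h(u,v)\le u+v$ and $2p=F(u,v)\ge p(u+v)$. This determines the order of the two sums:
\[
a+\alpha<1<2q.
\]

Set
\begin{equation}\label{LR}
L=2-u-v,\qquad R=2-\frac{2p}{p+1-u^p},
\end{equation}
and $\delta=2-1/q$, so that $0<\delta<L$. Substituting the values of $c$ and $m$ into $2^p(c-m)\ge g(p)$, which holds by \eqref{range}, gives
\begin{equation}\label{relevant}
\big(1-(p+1)\delta/2\big)(1-\delta/2)^{-p-1}\ge g(p).
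\end{equation}
By Lemma~\ref{numeric} in the Appendix, there is an integer $j\ge1$ with $L<2j\delta\le R$.

Let $f(x)=(c-x^p)/m$. By tightness and the first equation of \eqref{uv},
\[
\alpha f(a)+af(\alpha)=2qf(q)=1,\qquad f(a)>f(q)>f(\alpha)>0.
\]
Put $n_1=q(2-2j\delta)=2q-2j(2q-1)$ and $n_2=1$. Since $1/f(a)=q(2-R)$ and $a+\alpha=q(2-L)$, we have
\begin{equation}\label{chain}
1/f(a)\le n_1<a+\alpha<n_2<1/f(\alpha).
\end{equation}
For $\theta\ge0$ and $i=1,2$, define $x_i,y_i$ by $x_i+y_i=n_i$ and $x_if(a)+y_if(\alpha)=1-\theta$. When $\theta=0$, \eqref{chain} gives $x_1>\alpha$, $y_1\ge0$, $x_2>0$ and $y_2>a$. As $y_1$ increases with $\theta$, we can fix a small $\theta>0$ such that
\[
x_1>\alpha,\quad y_1>0,\quad x_2>0,\quad y_2>a,\quad \gamma_p(\alpha)+m\theta<\beta^p.
\]

\medskip\noindent\emph{Step 4: the derivation in the remaining case.}
The parameters of Step 3 are fixed, and we let $t\to\infty$. By the last inequality, a type with $t$ entries $d\le B$ lies in $\cD$ if the average of $f(d/t)$ is at least $1-\theta-o(1)$. Put $A=\lfloor at\rfloor$ and $Q=j\lfloor qt/j\rfloor$. Then $t[A]\in\cD$, since $f(a)>1$, and
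\[
T_2=\lfloor x_2t\rfloor[A]+(t-\lfloor x_2t\rfloor)[B]\in\cD.
\]
Let $E$ be the type with $t-2Q+Q/j=(n_1/(2j)+o(1))t$ entries, of which $\lfloor x_1t/(2j)\rfloor$ equal $A$ and the rest equal $B$. For $1\le i\le j$ put
\[
E_i=(2Q-iQ/j)[Q]+iE,
\]
where $iE$ is the sum of $i$ copies of $E$. The type $E_1$ has $t$ entries, and its average of $f$ is $1-\frac1{2j}+\frac{1-\theta}{2j}+o(1)$. So $E_1\in\cD$. For $i<j$, cancelling $Q[Q]$ in $E_i$ against $Q[Q]$ in $E_1$ gives $E_{i+1}$. The same cancellation between two copies of $E_j=Q[Q]+jE$ gives $T_1=2jE$.

For $i=1,2$, the derivable type $T_i$ consists of $(x_i+o(1))t$ entries $A$ and $(y_i+o(1))t$ entries $B$. Since $f(a)B+f(\alpha)A=(1+o(1))t$, Lemma~\ref{two} applies to $t[A]$, $T_1$ and $T_2$ with $\lambda=f(a)$ and $\mu=f(\alpha)$. It yields a derivable type with fewer than $B$ entries, and Step 1 completes the proof.
\end{proof}

\section{Arbitrary conditions and the proof of Theorem~\ref{limits}}\label{sec-limits}

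Let $N$ be a sufficiently large constant, and put
\[
D_0=N[83],\qquad D_1=21[1]+71[48],\qquad D_2=41[1]+47[48]+2[71].
\]
We show that $\cD_1=\{D_0,D_1\}$ and $\cD_2=\{D_0,D_1,D_2\}$ have the required properties.

\begin{proof}[Proof of Theorem~\ref{limits}]
We begin with the two negative assertions. If $w$ is admissible and $w(D_0)\ge1$, then $w(83)>0$, and so $w(1)<1/83$. Also $w(48)\le1/96$. Hence $w(D_1)<21/83+71/96<1$.

To see that $\cD_2$ is not forcing, take sets $V_0,\dots,V_6$ of sizes $47,24,24,47,1,47,1$, and join $V_i$ completely to $V_{i+3}$, with indices modulo $7$. The vertices of $V_4\cup V_6$ have degree $71$, and all others have degree $48$. The blocks $V_0\cup V_1$, $V_2\cup V_3$ and $V_4\cup V_5\cup V_6$ have no IT. Indeed, $V_4$ is joined to the whole first block, $V_6$ is joined to the whole second block, and choosing a vertex of $V_5$ leaves only $V_0$ and $V_3$, which are joined. Add $21$, $21$ and $41$ new vertices to these blocks, and join all $83$ of them to one further vertex $z$. The blocks now have types $D_1,D_1,D_2$, and each of their ITs contains a neighbour of $z$. Take $N$ copies of this graph and let the copies of $z$ form one block. The result has no IT.

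We prove the two positive assertions together. In case (a), $G$ is any graph whose blocks have types in $\cD_1$. In case (b), $G$ is a disjoint union of complete bipartite graphs whose blocks have types in $\cD_2$. Fix the labels. Call the blocks of type $D_0$ \emph{large} and the others \emph{small}. We measure distances in the graph obtained from $G$ by making each small block a clique, which has maximum degree at most $174$. Apply Theorem~\ref{haxell} to the graph on the vertices of the large blocks that joins pairs at distance at most $148$. Since $N$ is large, we get a transversal $T$ of the large blocks with all pairwise distances greater than $148$. Delete from $G$ the large blocks and all neighbours of $T$, and call the result $G'$. It suffices to find an IT of the small blocks in $G'$, so suppose there is none.

\medskip\noindent\emph{Choosing a set of blocks.}
In case (a), use Theorem~\ref{hall} to choose a minimal set $S$ with $\eta(G'_S)<|S|$. Let $J$ be given by Theorem~\ref{key} for $G'_S$, with at most $|S|-1$ components.

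In case (b), choose a minimal set $S$ such that $G'_S$ has no IT, and let $J=G'_S$. By minimality $J$ has no isolated vertex, so it is a disjoint union of complete bipartite graphs. It has at most $|S|-1$ components, by the argument for Tarsi's lemma~\cite{AhLi}, which we recall. Otherwise there is a minimal nonempty set $\cK$ of components that meets at most $|\cK|$ blocks. By Hall's theorem, we can choose a vertex from each of these blocks in distinct members of $\cK$. The other blocks of $S$ avoid $\cK$ and have an IT by minimality, so $G'_S$ has an IT, a contradiction.

In both cases $\eta(G'_S)\le|S|-1$. Also, by minimality, $S$ is connected if two blocks are regarded as adjacent when an edge of $G'$ joins them.

\medskip\noindent\emph{Bounding its size.}
Let $S$ contain $n_i$ blocks of type $D_i$, and let $m$ vertices of $T$ have a neighbour in a block of $S$. Let $w(1),w(48),w(71)$ equal $8/576,\,6/576,\,3/576$, and let $w$ vanish elsewhere. Checking six pairs shows that $w$ is admissible. In units of $1/576$, the types $D_1$ and $D_2$ weigh $594$ and $616$, and the neighbourhood of a vertex of $T$ weighs at most $664$. So Lemma~\ref{weights}(a) gives
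\begin{equation}\label{count}
18n_1+40n_2\le664m-576.
\end{equation}
In particular $m\ge1$ and $|S|<37m$.

Suppose $m\ge2$. For each of the $m$ vertices $z$, there is a path of blocks in $S$ that starts at a block containing a neighbour of $z$ and ends at one containing a neighbour of another vertex of $T$. Its $i$th block lies within distance $2i$ of $z$. So the path has at least $74$ blocks, and the first $37$ lie within distance $74$ of $z$. These sets of $37$ blocks are disjoint for different $z$, contradicting $|S|<37m$. Thus $m=1$, and \eqref{count} becomes $18n_1+40n_2\le88$.

\medskip\noindent\emph{The remaining possibilities.}
At most four vertices of $J$ have label $71$. Hence a component of $J$ with a side of size greater than $48$ has at most $75$ vertices. A component containing a vertex of label $1$ has at most $72$ vertices, and every component has at most $96$. Therefore
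\[
96|S|-4n_1-6n_2-83\le|V(J)|\le96(|S|-1).
\]
This gives $4n_1+6n_2\ge13$, leaving only $(n_1,n_2)=(4,0)$ and $(2,1)$. In both cases $|V(J)|\ge96(|S|-1)-3$, so $J$ has exactly $|S|-1$ components, each with at least $93$ vertices. It follows that all sides have size at most $48$, and that every vertex of label $1$ in a block of $S$ was deleted.

For $(4,0)$ this requires $84$ deletions, whereas at most $83$ occurred. This settles case (a). For $(2,1)$ in case (b), it accounts for all $83$ deletions, so each of the three blocks retains at least $49$ vertices. Each therefore meets at least two of the four sides of $J=G'_S$. Choose one side from each of the two components. A given block misses both chosen sides for at most one of the four possible choices, so some choice meets all three blocks. This gives an IT of $G'_S$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec-conclusion}

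Theorem~\ref{key} says that, among graphs with prescribed upper bounds on their individual degrees, any finite minimum of $\eta$ is attained by a disjoint union of complete bipartite graphs. It contains the density bound of~\cite{HaWd}. Indeed, if $G$ has $n$ vertices and maximum degree $d\geq1$, then Lemma~\ref{weights}(a) with $w(a)=(2d-a)/(2d^2)$ for $a\le d$, and $w(a)=0$ otherwise, gives $|E(G)|\ge dn-d^2\eta(G)$.

Although admissible weights do not certify every forcing set, they always come within a factor of two. Let $\cD$ be nonempty and forcing, and let $s\ge1$ be the least number of entries of a derivable type. By Lemma~\ref{cancel}(b), each $D\in\cD$ has at least $s$ entries smaller than $s$. So the admissible function equal to $1/(2s)$ below $s$, and to zero elsewhere, has $w(D)\ge1/2$. We do not know the best constant here; by Theorem~\ref{limits}(a) it cannot be $1$. We also leave open the description of all forcing sets, and the analogue of Theorem~\ref{pgood} for $p<1$.

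\section{Appendix}

Here we prove the lemma that supplied the integer $j$ in Section~\ref{sec-construct}. Recall that $g$ is increasing and convex. We use the values
\[
g(3)=27/32,\qquad g(3.3)<0.9563,\qquad g(10/3)<0.9701,\qquad g(3.41)>1.
\]

\begin{lem}\label{numeric}
Let $p>3$ with $g(p)<1$. Let $0<u<1$ and $v>0$ satisfy \eqref{uv}, and define $L,R$ by \eqref{LR}. If $0<\delta<L$ and \eqref{relevant} holds, then $L<2j\delta\le R$ for some integer $j\ge1$.
\end{lem}

\begin{proof}
Let $j$ be the least integer with $2j\delta>L$. Then $2j\delta\le L+2\delta$. Also $2j\delta\le2L$: this follows from $\delta<L$ if $j=1$, and from $2\delta\le L$ otherwise. So if the lemma fails, then
\[
R<2L\qquad\text{and}\qquad W:=R-L<2\delta.
\]
Write $x=u^{p-1}$, $y=u^p$, $\lambda=p/(p+1)$ and $\mu=(p-1)/(p+1)$. Since $p<3.41$, we have $2\lambda^2<1.2$.

\medskip\noindent\emph{An upper bound for $u$.}
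By the second equation of \eqref{uv}, $R<2L$ is equivalent to the first inequality in
\[
\frac{1-u}{1-y}>\frac{p-1}{p+1+(p-1)y}+\frac1{p+1-y}\ge\frac p{p+1+(p-2)y}.
\]
The second inequality is the convexity of $z\mapsto1/z$. Rearranging gives $P(u)>0$, where
\[
P(z)=1-(p+1)z+z^p\big(2p-2-(p-2)z\big).
\]
We have $P(1)=0$, and $P''(z)=pz^{p-2}\big(2(p-1)^2-(p-2)(p+1)z\big)>0$ on $(0,1]$. Hence $P(z)<0$ implies $u<z$. For fixed $0<z\le0.27$, the value $P(z)$ decreases with $p\ge3$, since the logarithmic derivative in $p$ of its last term is at most $\ln z+2/3.7<0$. Direct evaluation gives $P(0.27)<-0.006$ at $p=3$, and $P(0.243)<-0.004$ at $p=3.3$. Thus
\begin{equation}\label{ubound}
u<0.27,\qquad\text{and}\qquad u<0.243\ \text{ if }p\ge3.3.
\end{equation}

\medskip\noindent\emph{A lower bound for $p$.}
The equations \eqref{uv} say that $v^p/(p+1)=1-\lambda vx$ and $2\lambda=v(1+\mu y)$. Therefore
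\[
g(p)=(1-\lambda vx)(1+\mu y)^p=(1+\mu y-2\lambda^2x)(1+\mu y)^{p-1}.
\]
Using Bernoulli's inequality and $2\lambda^2(p-1)\le p$, we obtain
\begin{equation}\label{upper}
1-g(p)\le x\big(2\lambda^2-p\mu(1-x)u\big).
\end{equation}
Note that $u^{p-1}(1.2-Cu)$ increases with $u\in[0,0.27]$ whenever $0\le C\le1.69$.

As $p\mu\ge1.5$ and $x<0.27^2$, we have $p\mu(1-x)\ge1.39$. So \eqref{ubound} and \eqref{upper} give
\[
1\le g(p)+0.825\cdot0.27^{\,p-1}.
\]
The right side is convex in $p$, and it is less than $1$ at both $p=3$ and $p=3.3$ (here $0.27^{2.3}<0.0493$). Hence $p>3.3$. Now $u<0.243$, $x<0.04$ and $p\mu(1-x)\ge1.69$, so in the same way
\[
1\le g(p)+0.79\cdot0.243^{\,p-1}.
\]
This convex function is less than $1$ at both $p=3.3$ and $p=10/3$ (here $0.243^{7/3}<0.037$). We conclude that
\[
10/3<p<3.41,\qquad u<0.243,\qquad x\le u^{7/3}\le0.625u^2<0.037.
\]
In this range, \eqref{upper} implies
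\begin{equation}\label{upper2}
\frac{32(1-g(p))}{p(p+1)}\le x\Big(\frac{64p}{(p+1)^3}-\frac{32(p-1)}{(p+1)^2}(1-x)u\Big)\le u^{7/3}(2.622-3.81u).
\end{equation}

\medskip\noindent\emph{The contradiction.}
The function $(1-(p+1)z)(1-z)^{-p-1}$ equals $1$ at $z=0$ and has derivative $-p(p+1)z(1-z)^{-p-2}$. Since $p>10/3$, we have $(1-z)^{-p-2}\ge1+\frac{16}3z+16z^2$ on $[0,1)$. By \eqref{uv},
\[
W=u\Big(1-\frac{2p^2x}{(p+1+(p-1)y)(p+1-y)}\Big)\ge u(1-2\lambda^2x)\ge u(1-0.75u^2)>0.
\]
So \eqref{relevant} and $\delta/2>W/4$ give
\begin{align*}
\frac{32(1-g(p))}{p(p+1)}&>32\int_0^{W/4}\Big(z+\frac{16}3z^2+16z^3\Big)dz=W^2+\frac89W^3+\frac12W^4\\
&\ge u^2\Big(1-1.5u^2+\frac89u-2u^3+0.4u^2\Big)\ge u^2\Big(1+\frac89u-1.6u^2\Big).
\end{align*}
Comparing with \eqref{upper2}, we find that $\Psi(u)<\Lambda(u)$, where
\[
\Psi(z)=1+\tfrac89z-1.6z^2,\qquad \Lambda(z)=z^{1/3}(2.622-3.81z).
\]
Both functions are concave. The tangent to $\Lambda$ at $1/8$ shows that $\Lambda(z)\le0.954+0.956z$. This line is below $\Psi$ at $z=0$ and at $z=0.147$, and hence on the interval between them. So $u>0.147$. The maximum of $\Lambda$, attained at $z=2.622/15.24$, is less than $1.094$. But $\Psi>1.096$ at $0.147$ and at $0.243$, and hence on the interval between them. This contradicts $\Psi(u)<\Lambda(u)$.
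\end{proof}

\end{document}
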